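\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dr}{\rightrightarrows}
\newcommand{\bp}{\overline{\pi}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Bounded Paths and the Puppe Sequence of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to G$ be a based digraph map, where $G$ is finite and has finite fundamental group. We prove that the Puppe sequence of $f$ through degree $N$ is determined by paths of length $O(N)$, with a constant that depends only on $G$. For finite $X$, its fibre terms are therefore persistent homotopy groups of an explicit pair of finite digraphs. The linear growth is optimal, and we characterize the digraphs $G$, finite or not, for which such a bound exists. We also give the Puppe sequence for homotopy classes of maps from an arbitrary based digraph.
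\end{abstract}
\maketitle

\section{Introduction}

A network obtained from data is a finite digraph, and an invariant of its high-order structure is most useful when it can be read off from finite objects. GLMY homology, introduced by Grigor'yan, Lin, Muranov and Yau in 2012 \cite{GLMY1}, has this property in each degree. The homotopy theory of digraphs is harder in this respect, because its path-digraphs and loop-digraphs are infinite.

In 2014, the same authors defined the fundamental group of a digraph, and obtained higher groups by iterating a loop-digraph \cite{GLMY2}. In 2024, Li, Wu, Yau and Zhang \cite{LWYZ} used grid maps to define homotopy groups $\bp_n(G)$, which extend the $A$-homotopy groups of graphs \cite{BBLL,CK}. Their main result \cite[Theorem 5.9]{LWYZ} is a Puppe sequence for these groups, whose fibre $P_f$ is built from subdivision classes of paths. They point out that their sequence does not cover general sets of homotopy classes.

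Recently, the groups $\bp_n(G)$ were identified with the homotopy groups of the cubical nerve by Eldridge, Ivanov, Xu, Yau and Zhang \cite{EIXYZ} and by Kishimoto and Tong \cite{KT}. The paper \cite{EIXYZ} also makes digraphs into a category of fibrant objects and recovers the long exact sequence, using parametrized paths of unbounded length. The choice of path-digraph matters. Li, Wu and Yau \cite{LWY} proved that the original higher groups of \cite{GLMY2} vanish. The same mechanism shows that the Puppe sequence is not exact in general with the digraph $P_f$ of \cite{LWYZ} (Proposition \ref{reduced}). We therefore work with parametrized paths.

The purpose of this paper is to bound the lengths of the paths that the Puppe sequence needs. To our knowledge, no such bound was known, even for undirected graphs. For a based digraph map $f\colon X\to G$ and an even integer $m$, let $F_m(f)$ be the digraph of pairs $(x,\gamma)$, where $\gamma$ is an alternating path of length $m$ from the base-point of $G$ to $f(x)$. It is finite when $X$ and $G$ are finite. The union $F(f)=\bigcup_mF_m(f)$ is the homotopy fibre of $f$. For $m\le m'$ put
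\[
\bp_n^{\,m,m'}(f)=\operatorname{Im}\bigl(\bp_n(F_m(f))\to\bp_n(F_{m'}(f))\bigr).
\]
Our bound is expressed through the \emph{width} $w(G)$ of Definition \ref{width}, an invariant that involves only paths and their homotopies. A finite digraph has finite width exactly when its fundamental group is finite. The main result is the following.

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $G$ be a based digraph of finite width, and put $C=160\,w(G)$. Let $N\ge0$, and let $m\ge C(N+1)$ and $m'\ge m+C(N+2)$ be even. For every based digraph map $f\colon X\to G$ and every $n\le N$, the natural map $\bp_n^{\,m,m'}(f)\to\bp_n(F(f))$ is an isomorphism. Hence there is an exact sequence
\begin{multline*}
\bp_{N+1}(X)\to\bp_{N+1}(G)\to\bp_N^{\,m,m'}(f)\to\bp_N(X)\to\bp_N(G)\to\cdots\\
\cdots\to\bp_1(G)\to\bp_0^{\,m,m'}(f)\to\bp_0(X)\to\bp_0(G)
\end{multline*}
of groups in positive degrees and of based sets in degree zero.
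\end{theorem}

In particular, every element of $\bp_n(G)$ is represented by a grid whose last side has length $Cn$, however complicated the element is. The theorem is sharp in three respects. Finite width is necessary (Corollary \ref{iff}). The length $m$ must grow linearly with $N$, already for a simply connected digraph with seven vertices (Proposition \ref{lower}). Finally, one cannot take $m'=m$ for all large $m$ (Example \ref{cone}). We have not optimized the constant, and we do not know whether $m'-m$ must grow with $N$.

The digraphs $F_m(f)$ also give a Puppe sequence for homotopy classes of based maps $Z\to G$, with no condition on $Z$, $X$ or $G$.

\begin{theorem}[Theorem \ref{allZ}]\label{B}
For every based digraph map $f\colon X\to G$ and every based digraph $Z$, the sequence
\[
\varinjlim_m\,[Z,F_m(f)]\to[Z,X]\to[Z,G]
\]
is exact and extends to a long exact sequence on the left. For finite $Z$ this is
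\[
\cdots\to[Z,\Omega F(f)]\to[Z,\Omega X]\to[Z,\Omega G]\to[Z,F(f)]\to[Z,X]\to[Z,G].
\]
\end{theorem}

Theorem \ref{B} follows from the known sequence of homotopy groups by an exponential law. Example \ref{nofibre} shows that in general no single digraph can replace the direct limit.

Theorem \ref{A} is modelled on results for closed simply connected Riemannian manifolds. Gromov \cite{Gromov} bounded linearly the lengths of the loops needed to carry the homology of the loop space. Nabutovsky and Rotman \cite{NR} proved linear bounds for spheres and discs in path spaces, and Block, Manin and Weinberger \cite{BMW} studied these questions in terms of persistence. From Gromov we take the idea of removing the one-dimensional part first and then counting dimensions. From Nabutovsky and Rotman we take the idea of shortening a path progressively from its initial point. Their arguments use small cells and continuous reparametrization, and neither is available in a digraph. We replace them by sparse homotopies and a compression lemma that respects the arrows.

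The article is organized as follows. Section 2 fixes terminology. Section 3 introduces width and sparse homotopies. In Section 4 we prove that an $n$-grid can be contracted in $O(n)$ steps after subdivision. The Puppe sequences are derived in Section 5, and Section 6 contains the examples.

\section{Background}

We use the terminology of \cite{GLMY2,LWYZ}. For vertices $u,v$ of a digraph, write $u\dr v$ if $u=v$ or $u\to v$. A \emph{digraph map} is a map of vertices that preserves $\dr$. An arrow of the \emph{box product} $G\Box H$ moves exactly one coordinate along an arrow. In the \emph{Cartesian product} $G\times H$, we have $(u,v)\dr(u',v')$ when $u\dr u'$ and $v\dr v'$.

We regard any set of digraph maps $Y\to G$ as a digraph, in which $g\dr g'$ means that $g(y)\dr g'(y)$ for all $y$. A digraph map from $Z$ to the digraph of all maps $Y\to G$ is then the same as a digraph map $Z\Box Y\to G$.

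\subsection{Homotopy of Digraph Maps}
Let $J$ be the digraph on $\Z$ with an arrow from each even integer to each of its two neighbours. Let $J_m$ and $J_\infty$ be its induced sub-digraphs on $[0,m]$ and $[0,\infty)$. \emph{Lengths of paths, homotopies and sides of grids are always even.} Translation by an even integer $m$ and the reflection $s\mapsto m-s$ are automorphisms of $J$. So paths $J_m\to G$ have concatenations $\gamma\vee\delta$ and reverses $\gamma^{-1}$.

A \emph{homotopy of length $T$} is a digraph map $Z\Box J_T\to G$. For based digraphs, $G^Z$ is the digraph of based maps $Z\to G$, and $[Z,G]$ is its set of components.

The maps $\min,\max\colon J\times J\to J$ are digraph maps. Indeed, if an arrow moves one coordinate, the value is fixed or follows that coordinate. If it moves both, the value is even and changes by at most one. Thus minima and maxima of digraph maps into $J$ are digraph maps, and we use this without comment. For example, for even $c\geq0$ there is a digraph map
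\begin{equation}\label{slide}
J\Box J\to J,\qquad (s,\tau)\mapsto\max\bigl(s-c,\min(s,\tau)\bigr).
\end{equation}
Precomposition with it inserts a pause of length $c$ into a path at time $\tau$. Varying $\tau$ slides the pause along the path.

An \emph{$n$-grid} is a digraph $Q=J_{a_1}\Box\cdots\Box J_{a_n}$ with all $a_i\ge2$. Its boundary $\partial Q$ consists of the vertices with some coordinate equal to $0$ or $a_i$. A $0$-grid is a point with empty boundary. A \emph{unit cube} of $Q$ is a subset $\prod_i\{c_i,c_i+1\}$.

A \emph{shrinking map} $J_A\to J_a$ is a nondecreasing surjective digraph map. Equivalently, it is a nondecreasing surjection whose fibres have odd cardinality. A shrinking map $\rho$ of grids is a box product of such maps, and $g\rho$ is called a \emph{subdivision} of $g$. For even $R$ and $r=2R+1$ there is a shrinking map
\begin{equation}\label{uniform}
\rho_R\colon J_{ra}\to J_a,\qquad \rho_R(x)=v\quad\text{if }|x-rv|\le R.
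\end{equation}
We use the same symbol for its box products. Comparing the sizes of fibres shows that $\rho_R$ factors through any given shrinking map onto $J_a$ when $R$ is large. So finitely many subdivisions of a grid have a common subdivision.

\subsection{Homotopy Groups and Loop-Digraphs}
Let $(G,*)$ be a based digraph, with set of components $\bp_0(G)$. For $n\ge1$, the group $\bp_n(G)$ consists of the maps $(Q,\partial Q)\to(G,*)$ from $n$-grids, modulo subdivision and homotopy relative to the boundary. Allowing other orientations of the sides, as in \cite{LWYZ}, gives the same group \cite[Section 1]{EIXYZ}.

Let $PG$ be the digraph of eventually constant maps $\gamma\colon J_\infty\to G$ with $\gamma(0)=*$, based at the constant path. The final value gives a digraph map $e\colon PG\to G$. Let $P_mG\subset PG$ consist of the paths that are constant on $[m,\infty)$; we identify these with paths on $J_m$. Put $\Omega G=e^{-1}(*)$ and $\Omega_mG=\Omega G\cap P_mG$. A lift of $g\colon Z\to G$ to $P_mG$ is the same as a homotopy of length $m$ from the constant map to $g$.

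The components of $\Omega^nG$ are the maps $(Q,\partial Q)\to(G,*)$ modulo relative homotopy and extension by $*$ to larger grids. Every subdivision is obtained by inserting pauses of even length, and \eqref{slide} slides each pause to the end. This gives the known identifications \cite{EIXYZ,LWY}
\begin{equation}\label{loop}
\bp_n(G)=\bp_0(\Omega^nG),\qquad \bp_n(\Omega G)\cong\bp_{n+1}(G).
\end{equation}

\section{Width and Sparse Homotopies}

This section introduces the one-dimensional hypothesis of the main theorem, and a method of shortening homotopies that works in every digraph.

\begin{definition}\label{width}
The \emph{width} $w(G)$ of a based digraph is the least even $K\ge2$ with the following property: every path in $G$ starting at $*$ has a subdivision that lifts along $e$ to a path in $P_KG$ starting at the base-point. If there is no such $K$, then $w(G)=\infty$.
\end{definition}

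Call two vertices of $PG$ \emph{equivalent} if they are joined by a path on which $e$ is constant. They are \emph{equivalent in $P_mG$} if this path can be chosen in $P_mG$.

\begin{lemma}\label{finitewidth}
Suppose that there are even integers $m<m'$ such that
\begin{enumerate}
\item[(a)] every vertex of $PG$ is equivalent to a vertex of $P_mG$;
\item[(b)] equivalent vertices of $P_{m+2}G$ are equivalent in $P_{m'}G$.
\end{enumerate}
Then $w(G)\le m'$. Such integers exist if $G$ and $\bp_1(G)$ are finite.
\end{lemma}
\begin{proof}
We lift a path $\gamma$ two steps at a time, starting at the constant path. Suppose that the lift has reached $\beta\in P_mG$, where $e(\beta)=\gamma(s)$ and $s$ is even. Let $\delta=\gamma|_{[s,s+2]}$, regarded as a path on $J_2$. Then $u\mapsto\beta\vee\delta(\min(-,u))$, for $u\in J_2$, is a lift of $\delta$ to $P_{m+2}G$ starting at $\beta$. By (a) and (b), its last vertex is joined to a vertex of $P_mG$ by a path in $P_{m'}G$ on which $e$ is constant. This path covers a pause inserted in $\gamma$. Continuing in this way lifts a subdivision of $\gamma$.

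The equivalence classes of paths ending at a given vertex of the base component are in bijection with $\bp_1(G)$. If $G$ and $\bp_1(G)$ are finite, there are finitely many classes altogether, so (a) holds for some $m$. Since $P_{m+2}G$ is finite, (b) then holds for some $m'$.
\end{proof}

\begin{definition}
Let $H\colon Q\Box J_T\to G$ be a homotopy on a grid $Q$. A step $j\in\{1,\dots,T\}$ is \emph{active} at $z\in Q$ if $H(z,j-1)\ne H(z,j)$. For a unit cube $\sigma$, let $A_\sigma$ be the set of steps active at some vertex of $\sigma$. We call $H$ \emph{$L$-sparse} if $|A_\sigma|\le L$ for every $\sigma$.
\end{definition}

A sparse homotopy may be very long, since different parts of the grid may move at different times. After subdivision, however, its inactive steps can be removed coherently.

\begin{lemma}[Compression]\label{compress}
Let $Q$ be an $n$-grid, let $n,L\ge1$, and let $H\colon Q\Box J_T\to G$ be $L$-sparse. Then there are a shrinking map $\rho\colon Q'\to Q$ and a homotopy of length $4L$ from $H(-,0)\rho$ to $H(-,T)\rho$.
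\end{lemma}
\begin{proof}
Write $Q=J_{a_1}\Box\cdots\Box J_{a_n}$. Choose an even $R>8nL$, put $r=2R+1$, and let $\rho=\rho_R\colon Q'\to Q$.

\emph{Step 1: A partition of unity.}
Let $\kappa_i\colon[0,ra_i]\to[0,a_i-1]$ be the continuous function that rises linearly from $v-1$ to $v$ on $[rv-R/2,rv+R/2]$, for $0<v<a_i$, and is locally constant elsewhere. For a unit cube $\sigma=\prod_i\{c_i,c_i+1\}$ of $Q$ and $y\in Q'$, put
\[
\mu_\sigma(y)=\prod_{i=1}^n\max\bigl(0,\,1-|\kappa_i(y_i)-c_i|\bigr).
\]
Then $\sum_\sigma\mu_\sigma=1$, and the definition gives the following properties.
\begin{enumerate}
\item[(i)] If $\mu_\sigma(y)>0$ and $\|x-y\|_\infty\le2$, then $\rho(x)\in\sigma$.
\item[(ii)] We have $\sum_\sigma|\mu_\sigma(y)-\mu_\sigma(y')|\le 2\|y-y'\|_1/R$.
\item[(iii)] If $\rho_R(\xi)\ne\rho_R(\xi+1)$ in the $i$-th factor, then $\kappa_i$ is constant on $[\xi-1,\xi+2]$.
\end{enumerate}

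\emph{Step 2: New times for the steps.}
For $0\le j\le T$ put
\[
u_j(y)=2\sum_\sigma\mu_\sigma(y)\,\bigl|A_\sigma\cap[1,j]\bigr|\in[0,2L].
\]
For $x\in Q'$, let $E(x)$ be the set of vertices $y$ with all coordinates even and $\|x-y\|_\infty\le1$. If $x\to x'$, then $E(x)\subset E(x')$. Let $u_j^-(x)$ and $u_j^+(x)$ be the minimum and the maximum of $\lfloor u_j\rfloor$ on $E(x)$. By (ii), $u_j$ varies by at most $8nL/R<1$ on $E(x)$, so $u_j^+(x)\le u_j^-(x)+1$. Define
\[
W_j(x)=[\,2u_j^-(x)-1,\ 2u_j^+(x)\,],\qquad
k_j(x)=\begin{cases}2u_j^-(x)-1,& j\text{ odd},\\ 2u_j^+(x),& j\text{ even}.\end{cases}
\]

Call $j$ \emph{nearly active} at $x$ if it is active at $\rho(x')$ for some $x'$ with $\|x'-x\|_\infty\le1$. By (i), such a step lies in $A_\sigma$ whenever $\mu_\sigma$ is positive somewhere on $E(x)$. Hence $u_j\ge u_{j'}+2$ on $E(x)$ for all $0\le j'<j$, and so
\[
u_j^-(x)\ge u_{j'}^-(x)+2>u_{j'}^+(x).
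\]
Thus the intervals $W_j(x)$ of the nearly active steps are pairwise disjoint, occur in the order of their indices, and lie in $[1,4L]$.

Let $H'(x,-)$ be the path of length $4L$ that starts at $H(\rho x,0)$, performs each step $j$ active at $\rho x$ as its $k_j(x)$-th step, and is otherwise stationary. It is a digraph map because $k_j(x)\equiv j\pmod2$. It ends at $H(\rho x,T)$.

\emph{Step 3: If $x\to x'$, then $H'(x,k)\dr H'(x',k)$ for every $k$.}
Suppose first that $\rho x\ne\rho x'$. By (iii), $k_j(x)=k_j(x')$ for all $j$. The steps active at $\rho x$ or at $\rho x'$ are nearly active at $x$, so $k_j(x)$ increases strictly along them. Let $j$ be the last of them with $k_j(x)\le k$, or $j=0$ if there is none. Then
\[
H'(x,k)=H(\rho x,j)\dr H(\rho x',j)=H'(x',k).
\]

Now suppose that $\rho x=\rho x'=z$. For each step $j$ active at $z$, both $k_j(x)$ and $k_j(x')$ lie in $W_j(x')$. These intervals are disjoint and ordered. So at most one active step $j$ has been performed by time $k$ in one of the two paths and not in the other. If there is none, the two values agree. If $j$ is odd, then $k_j(x')\le k_j(x)$, and
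\[
H'(x,k)=H(z,j-1)\to H(z,j)=H'(x',k).
\]
If $j$ is even, then $k_j(x')\ge k_j(x)$, and
\[
H'(x,k)=H(z,j)\to H(z,j-1)=H'(x',k).
\]
Therefore $H'\colon Q'\Box J_{4L}\to G$ is a digraph map.
\end{proof}

\section{Contraction of Grids}

The goal of this section is to contract an $n$-grid in a number of steps that is linear in $n$ and independent of the size of the grid. We first make a null-homotopy constant over a lattice of vertices, and then shear it until it is sparse.

\begin{lemma}\label{lattice}
Let $K=w(G)<\infty$ and $r=2K+5$. Let $g\colon Q\to G$ be a digraph map from an $n$-grid into the component of $*$, where $n\ge1$. Put $\rho_1=\rho_{K+2}\colon Q_1\to Q$. There is a digraph map $h_1\colon Q_1\Box J_M\to G$, for some even $M\ge2$, such that
\begin{enumerate}
\item $h_1(x,s)=*$ if $s=0$ or $x\in(r\Z)^n$;
\item $h_1(-,M)$ is joined to $g\rho_1$ by a homotopy of length $K$.
\end{enumerate}
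\end{lemma}
\begin{proof}
The grid $Q$ is contractible, so there is a homotopy $h\colon Q\Box J_M\to G$ from $*$ to $g$. Apply Definition \ref{width} to the finitely many paths $h(v,-)$, pass to a common subdivision of $J_M$, and reverse the paths in $P_KG$. We may thus assume that for each $v\in Q$ there is a digraph map $b_v\colon J_M\Box J_K\to G$ with
\[
b_v(s,0)=h(v,s),\qquad b_v(s,K)=*,\qquad b_v(0,\tau)=*.
\]

For an integer $\xi$ with $|\xi-rv|\le K+2$, where $v\in\Z$, let $\varepsilon\in\{0,1\}$ be the parity of $v$ and put
\[
\delta(\xi)=\max\bigl(0,\min(K,\,K+\varepsilon-|\xi-rv|)\bigr).
\]
Since $K+\varepsilon-|\xi-rv|\equiv\xi\pmod 2$, this is a digraph map on each interval $|\xi-rv|\le K+2$. It equals $0$ at both ends of the interval and $K$ at its centre. For $x\in Q_1$ put $\delta(x)=\min_i\delta(x_i)$, and define
\[
B(x,s,\tau)=b_{\rho_1x}\bigl(s,\min(\delta(x),\tau)\bigr).
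\]
An arrow of $Q_1$ either leaves $\rho_1x$ fixed, or has $\delta=0$ at both ends, where $B(x,s,\tau)=h(\rho_1x,s)$. Hence $B\colon Q_1\Box J_M\Box J_K\to G$ is a digraph map. The map $h_1=B(-,-,K)$ satisfies (1), and the reverse of $B(-,M,-)$ gives (2).
\end{proof}

Addition is not a digraph map $J\Box J\to J$. The shear uses the following substitute.

\begin{lemma}\label{sum}
There is a digraph map $\Sigma\colon J\Box J\to J$, nondecreasing in each variable, with $t+s-2\le2\Sigma(t,s)\le t+s$.
\end{lemma}
\begin{proof}
Put $a=\lfloor t/2\rfloor+\lfloor s/2\rfloor$, $b=\lceil t/2\rceil+\lceil s/2\rceil$ and $\Sigma=\lfloor a/2\rfloor+\lfloor b/2\rfloor$. Monotonicity is clear, and the inequalities follow from $a+b=t+s$. Since $0\le b-a\le2$, the difference $\lfloor b/2\rfloor-\lfloor a/2\rfloor$ is $0$ or $1$. An arrow either lowers $a$ by one or raises $b$ by one. If it changes $\Sigma$, this difference goes from $0$ to $1$, so $\Sigma$ goes from an even integer to a neighbour.
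\end{proof}

\begin{lemma}\label{shear}
Let $r\ge2$ and $Q_1=J_{ra_1}\Box\cdots\Box J_{ra_n}$. Let $h_1\colon Q_1\Box J_M\to G$ be a digraph map with $h_1(x,s)=*$ whenever $s=0$ or $x\in(r\Z)^n$. Then there are a shrinking map $\rho_2\colon Q_2\to Q_1$ and an $n(4r+1)$-sparse homotopy from $*$ to $h_1(-,M)\rho_2$.
\end{lemma}
\begin{proof}
Take the shrinking map onto $J_{ra_i}$ whose fibres have $M+3$ vertices over multiples of $r$ and one vertex elsewhere. Extend it constantly in both directions to $\psi_i\colon J\to J_{ra_i}$. The set on which $r\nmid\psi_i$ is a union of \emph{runs} of $r-1$ consecutive integers, separated by gaps of $M+3$ integers.

Put $p_i(t,s)=\psi_i(\Sigma(t,s))$. Then $p_i(0,M)=0$, and for a large even $A$ we have $p_i(A,M)=ra_i$ for all $i$. So the maps $p_i(-,M)$ define a shrinking map $\rho_2\colon Q_2=J_A^{\Box n}\to Q_1$.

Let $T=(n+1)M$, and let
\[
(\theta_1,\dots,\theta_n,\eta)\colon J_T\to J_M^{\Box(n+1)}
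\]
be the following path from $(0,\dots,0)$ to $(M,\dots,M)$. For each even $s<M$, it goes from $(s,\dots,s)$ to $(s+2,\dots,s+2)$ by advancing the coordinates by two, one after another, with $\eta$ last. Define
\[
H(t,k)=h_1\bigl(p_1(t_1,\theta_1(k)),\dots,p_n(t_n,\theta_n(k)),\,\eta(k)\bigr).
\]
An arrow of $Q_2\Box J_T$ moves at most one argument of $h_1$, and moves it along an arrow. So $H$ is a homotopy from $*$ to $h_1(-,M)\rho_2$.

Fix a unit cube $\sigma=\prod_i\{c_i,c_i+1\}$ of $Q_2$. Call $s\in[0,M]$ \emph{$i$-critical} if $r\nmid p_i(t,s)$ for some $t\in\{c_i,c_i+1\}$. For these two values of $t$ and all $s\in[0,M]$, the numbers $\Sigma(t,s)$ lie in an interval of length $(M+3)/2$. They therefore meet at most one run $[y,y+r-2]$ of $\psi_i$. By Lemma \ref{sum}, every $i$-critical $s$ lies in
\[
[\,2y-c_i-1,\ 2y+2r-2-c_i\,],
\]
which consists of $2r$ consecutive integers. We now count the steps active on $\sigma$.

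Suppose that an active step moves $\theta_i$ from $s$ to $s+1$. Then $p_i(t,s)$ and $p_i(t,s+1)$ are distinct, hence consecutive, for some $t\in\{c_i,c_i+1\}$. They are not both multiples of $r$, so $s$ or $s+1$ is $i$-critical. There are at most $2r+1$ such steps for each $i$.

During a step that moves $\eta$, all the $\theta_i$ equal one even integer $s$. If $s$ is not $i$-critical for any $i$, then on $\sigma$ the first $n$ arguments of $h_1$ are multiples of $r$, and $H=*$ before and after the step. For each $i$ there are at most $r$ even $i$-critical values, and each accounts for at most two steps. Hence $|A_\sigma|\le n(2r+1)+2rn=n(4r+1)$.
\end{proof}

\begin{theorem}\label{contract}
Let $K=w(G)<\infty$ and $n\ge1$. Every digraph map from an $n$-grid into the component of $*$ in $G$ has a subdivision that lifts to $P_{80Kn}G$.
\end{theorem}
\begin{proof}
Let $g$ be the map, and apply Lemmas \ref{lattice} and \ref{shear} with $r=2K+5$. Follow the sparse homotopy by the homotopy of Lemma \ref{lattice}(2), precomposed with $\rho_2$. This gives an $L$-sparse homotopy from $*$ to $g\rho_1\rho_2$, where
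\[
L=n(8K+21)+K\le20Kn,
\]
since $K\ge2$. Lemma \ref{compress} completes the proof.
\end{proof}

\section{Puppe Sequence of Digraphs}

\begin{definition}
Let $f\colon(X,x_0)\to(G,*)$ be a based digraph map. Let $F(f)$ be the induced sub-digraph of $X\times PG$ on the pairs $(x,\gamma)$ with $f(x)=e(\gamma)$. Let $F_m(f)$ be its induced sub-digraph on the pairs with $\gamma\in P_mG$. There are based digraph maps
\[
j\colon\Omega G\to F(f),\quad\gamma\mapsto(x_0,\gamma),\qquad\qquad q\colon F(f)\to X,\quad(x,\gamma)\mapsto x.
\]
\end{definition}

When $X$ is a point, $F_m(f)=\Omega_mG$. We begin with the sequence for paths of unbounded length, which is known \cite{EIXYZ}; see \cite{CK} for graphs. We include a direct proof for our model of the fibre.

\begin{proposition}\label{les}
The maps $j$, $q$ and $f$ induce a long exact sequence
\[
\cdots\to\bp_{n+1}(X)\to\bp_{n+1}(G)\to\bp_n(F(f))\to\bp_n(X)\to\bp_n(G)\to\cdots\to\bp_0(G).
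\]
\end{proposition}
\begin{proof}
Interchanging coordinates identifies $\Omega^nF(f)$ with $F(\Omega^nf)$, compatibly with $j$ and $q$. By \eqref{loop}, it suffices to prove for every $f$ that
\[
\bp_0(\Omega X)\to\bp_0(\Omega G)\to\bp_0(F(f))\to\bp_0(X)\to\bp_0(G)
\]
is exact. Exactness at $\bp_0(X)$ is immediate, and $qj$ is constant.

Let $(x,\gamma)\in F_m(f)$, and let $\xi$ be a path from $x$ to $x_0$. Then
\[
\tau\mapsto\bigl(\xi(\tau),\ \gamma\vee f\xi(\min(-,\tau))\bigr)
\]
joins $(x,\gamma)$ to the image of $j$. This proves exactness at $\bp_0(F(f))$. For $m=0$ and a loop $\xi$, the same formula joins the base-point to $j(f\xi)$.

Conversely, let $\tau\mapsto(\xi(\tau),\gamma_\tau)$ be a path in $F_m(f)$ from the base-point to $j(\gamma)$. Then $\xi$ is a loop, and $\tau\mapsto\gamma_\tau\vee f\xi(\max(-,\tau))$ is a path in $\Omega G$ from a subdivision of $f\xi$ to $\gamma$. This proves exactness at $\bp_0(\Omega G)$.
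\end{proof}

\begin{theorem}\label{allZ}
For every based digraph map $f\colon X\to G$ and every based digraph $Z$, there is a long exact sequence
\begin{multline*}
\cdots\to\bp_{n+1}(G^Z)\to\varinjlim_m\bp_n(F_m(f)^Z)\to\bp_n(X^Z)\to\bp_n(G^Z)\to\cdots\\
\cdots\to\bp_1(G^Z)\to\varinjlim_m\,[Z,F_m(f)]\to[Z,X]\to[Z,G].
\end{multline*}
For finite $Z$, its terms in degree $n$ are $[Z,\Omega^nF(f)]$, $[Z,\Omega^nX]$ and $[Z,\Omega^nG]$.
\end{theorem}
\begin{proof}
Let $f^Z\colon X^Z\to G^Z$ be composition with $f$. Interchanging variables gives $F_m(f)^Z\cong F_m(f^Z)$. Grids are finite, so $\varinjlim_m\bp_n(F_m(f^Z))=\bp_n(F(f^Z))$. Now apply Proposition \ref{les} to $f^Z$. If $Z$ is finite, then $F(f)^Z\cong F(f^Z)$ and $(\Omega^nY)^Z\cong\Omega^n(Y^Z)$ for every based digraph $Y$. This gives the last assertion.
\end{proof}

We now use Theorem \ref{contract} to push grids into the bounded parts of the fibre.

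\begin{proposition}\label{push}
Suppose that $w(G)<\infty$, and put $C=160\,w(G)$. Let $Q$ be an $n$-grid with $n\ge0$, and let $\alpha\colon Q\to F(f)$ be a digraph map with $\alpha(\partial Q)\subset F_m(f)$. Then some subdivision of $\alpha$ is homotopic, relative to the boundary, to a map into $F_{m+C(n+1)}(f)$.
\end{proposition}
\begin{proof}
Put $\ell=80\,w(G)(n+1)$, so that $2\ell=C(n+1)$. Write $\alpha(z)=(\xi(z),\gamma_z)$, and choose an even $M\ge2$ with all $\gamma_z\in P_MG$. Apply Theorem \ref{contract} to the map $(z,s)\mapsto\gamma_z(s)$ on the $(n+1)$-grid $Q\Box J_M$. After replacing $\alpha$ by a subdivision, we obtain a shrinking map $\nu\colon J_{M'}\to J_M$ and a digraph map
\[
b\colon Q\Box J_{M'}\to P_\ell G,\qquad e(b(z,u))=\gamma_z(\nu(u)).
\]
In particular, $\lambda_z=b(z,0)$ is a loop of length $\ell$ at $*$.

\emph{Step 1: A free homotopy.}
Keep $\xi(z)$ fixed, and deform $\gamma_z$ with fixed end points through the following three families.
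\begin{enumerate}
\item Take $s\mapsto\gamma_z(\max(s-2\ell,\min(s,\tau)))$, with $\tau$ going from $M$ down to $0$. This starts at $\gamma_z$ and ends at $\gamma_z$ preceded by a pause of length $2\ell$.
\item Take $\lambda_{z,\tau}^{-1}\vee\lambda_{z,\tau}\vee\gamma_z$, where $\lambda_{z,\tau}(s)=\lambda_z(\max(s,\tau))$ for $s\in J_\ell$, with $\tau$ going from $\ell$ down to $0$. This ends at $\lambda_z^{-1}\vee\lambda_z\vee\gamma_z$.
\item Take $\lambda_z^{-1}\vee b(z,u)\vee\gamma_z(\max(-,\nu(u)))$, with $u$ going from $0$ to $M'$. This ends at $\lambda_z^{-1}\vee b(z,M')\in P_{2\ell}G$.
\end{enumerate}
Each family is a digraph map on the box product of $Q$ with its parameter line. If $z\in\partial Q$, then $\gamma_z$ is constant from time $m$ on, so all the paths above are constant from time $m+2\ell$ on. Together the families give a homotopy $\Theta\colon Q\Box J_c\to F(f)$ with
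\[
\Theta(-,0)=\alpha,\qquad
\Theta\bigl((Q\Box\{c\})\cup(\partial Q\Box J_c)\bigr)\subset F_{m+2\ell}(f).
\]
For $n=0$ this proves the proposition.

\emph{Step 2: Fixing the boundary.}
Let $Q=J_{a_1}\Box\cdots\Box J_{a_n}$, and let $Q^+$ be the grid with sides $a_i+2c$. Define a shrinking map $\rho\colon Q^+\to Q$ and a digraph map $d\colon Q^+\to J_c$ by
\[
\rho(y)_i=\max\bigl(0,\min(a_i,y_i-c)\bigr),\qquad d(y)=\min_i\,\min(y_i,\ a_i+2c-y_i,\ c).
\]
An arrow of $Q^+$ changes at most one of $\rho(y)$ and $d(y)$. So
\[
(y,\tau)\mapsto\Theta\bigl(\rho(y),\min(d(y),\tau)\bigr)
\]
is a homotopy starting at $\alpha\rho$. It is relative to $\partial Q^+$, where $d=0$. Its final map takes values in $F_{m+2\ell}(f)$, because $d(y)<c$ implies $\rho(y)\in\partial Q$.
\end{proof}

\begin{theorem}[Bounded Puppe Sequence]\label{main}
Suppose that $w(G)<\infty$, and put $C=160\,w(G)$. Let $f\colon X\to G$ be a based digraph map, let $n\ge0$, and let $m,m'$ be even.
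\begin{enumerate}
\item If $m\ge C(n+1)$, then $\bp_n(F_m(f))\to\bp_n(F(f))$ is surjective.
\item If $m'\ge m+C(n+2)$, then two elements of $\bp_n(F_m(f))$ with the same image in $\bp_n(F(f))$ have the same image in $\bp_n(F_{m'}(f))$.
\end{enumerate}
Consequently, if $m\ge C(N+1)$ and $m'\ge m+C(N+2)$, then $\bp_n^{\,m,m'}(f)\cong\bp_n(F(f))$ for all $n\le N$, and the sequence of Theorem \ref{A} is exact.
\end{theorem}
\begin{proof}
A representative of an element of $\bp_n(F(f))$ sends the boundary of its grid to the base-point, which lies in $F_0(f)$. So Proposition \ref{push} gives (1).

For (2), choose representatives $\alpha_0,\alpha_1$ with values in $F_m(f)$. By \eqref{loop}, we may extend them to a common grid on which they are homotopic in $F(f)$ relative to the boundary. The homotopy is a map on an $(n+1)$-grid that sends the boundary into $F_m(f)$. Proposition \ref{push} replaces it by a map into $F_{m+C(n+2)}(f)$ that agrees on the boundary with a subdivision of it. This new map is a relative homotopy between subdivisions of $\alpha_0$ and $\alpha_1$, which proves (2).

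By (1) and (2), the map $\bp_n^{\,m,m'}(f)\to\bp_n(F(f))$ is bijective in the stated range. Substituting these isomorphisms in Proposition \ref{les} gives the exact sequence.
\end{proof}

Taking $X$ to be a point and using \eqref{loop}, we obtain a statement about the homotopy groups of $G$ itself.

\begin{corollary}
Let $w(G)<\infty$ and $n\ge1$. Every element of $\bp_n(G)$ is represented on a grid $Q\Box J_{Cn}$, where $Q$ is an $(n-1)$-grid. Two such representatives of the same element become homotopic relative to the boundary on a grid $Q'\Box J_{C(2n+1)}$ after extension by $*$. \qed
\end{corollary}

\begin{corollary}\label{iff}
For a based digraph $G$, the following are equivalent.
\begin{enumerate}
\item The width of $G$ is finite.
\item The conclusion of Theorem \ref{A} holds for some constant $C$.
\item That conclusion holds for $N=0$ and some constant $C$.
\end{enumerate}
If $G$ is finite, they are also equivalent to the finiteness of $\bp_1(G)$.
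\end{corollary}
\begin{proof}
Theorem \ref{main} shows that (1) implies (2), and (2) contains (3). Assume (3). Let $X$ be the vertex set of $G$ with no arrows, and let $f$ be the identity on vertices. The components of $F_m(f)$ are the classes of the relation of equivalence in $P_mG$. For large $m$, surjectivity for $m$ gives condition (a) of Lemma \ref{finitewidth}, and injectivity for $m+2$ gives condition (b). So (1) holds. If $G$ is finite, then (a) forces $\bp_1(G)$ to be finite, and the converse is in Lemma \ref{finitewidth}.
\end{proof}

\section{Sharpness of the Puppe Sequences}

Let $W$ be the poset with three levels
\[
\{a_1,a_2\}<\{b_1,b_2\}<\{c_1,c_2,c_3\},
\]
in which each element is smaller than every element of a higher level. Regard it as a digraph with $u\to v$ when $u<v$, based at $a_1$. Its order complex $|W|$ is the join of the three levels, so it is two-dimensional and homotopy equivalent to $S^2\vee S^2$.

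\begin{proposition}\label{lower}
We have $\bp_1(W)=0$, so $w(W)<\infty$. For every $n\ge1$ the group $\bp_{n+1}(W)$ is nonzero, and if $\bp_n(\Omega_mW)\to\bp_n(\Omega W)$ is surjective, then $m\ge n/2+1$.
\end{proposition}
\begin{proof}
A loop in $W$ is contracted by five one-step homotopies. Lower its non-minimal values at even times to $a_1$. Raise its non-maximal values at odd times to $c_1$. Lower all values at odd times to $b_1$. Raise the interior values at even times to $b_1$. Finally, lower all values to $a_1$. So $\bp_1(W)=0$.

The transitive closure of a grid is the face poset of a cubical subdivision of a solid box, and digraph maps from the grid to $W$ are the order-preserving maps on this poset. Passing to order complexes gives a map $\bp_k(W)\to\pi_k(|W|)$. It is well defined, since comparable maps have homotopic realizations and shrinking maps realize to maps of degree one.

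This map is surjective. The comparison for posets is due to Larose and Tardif \cite{LT}, and we give the short argument needed here. Let $\varphi\colon([0,1]^k,\partial)\to(|W|,a_1)$ be continuous. Subdivide the cube so finely that each barycentric coordinate $\varphi_v$ varies by less than $1/3$ on every face $\tau$. Let $S(\tau)$ be the set of $v\in W$ with $\varphi_v\ge1/3$ somewhere on $\tau$. This set is nonempty because $\dim|W|=2$. It is a chain because these $\varphi_v$ are positive throughout $\tau$. So $\alpha(\tau)=\max S(\tau)$ is order-preserving, and it equals $a_1$ on the boundary. For each point $y$, the smallest simplex containing $\varphi(y)$ also contains $|\alpha|(y)$. Hence $|\alpha|\simeq\varphi$ relative to the boundary.

By the Bott--Samelson theorem, $H_*(\Omega(S^2\vee S^2);\Z)$ is the tensor algebra on two spherical classes $x,y$ of degree one \cite{BS}. The Hurewicz map takes Samelson products to graded commutators, up to sign \cite{Samelson}. The commutator $(\operatorname{ad}x)^{n-1}y$ is nonzero, since it contains the monomial $x^{n-1}y$ with coefficient one. Thus some class in $\pi_n(\Omega|W|)$ has nonzero Hurewicz image. In particular $\bp_{n+1}(W)\ne0$.

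Suppose that $\bp_n(\Omega_mW)\to\bp_n(\Omega W)$ is surjective. Then $m\ge2$, and the class just found is realized by a grid map $Q\Box J_m\to W$. Evaluation $\Omega_mW\times J_m\to W$ is order-preserving, so it induces a map $|\Omega_mW|\to\Omega|W|$, and the class factors through this map. Hence $H_n(|\Omega_mW|)\ne0$. But $\Omega_mW$ is a subposet of $W^{m-1}$, so $\dim|\Omega_mW|\le2(m-1)$. Therefore $n\le2(m-1)$.
\end{proof}

The next example shows why two lengths occur in Theorem \ref{A}.

\begin{example}\label{cone}
Let $S=J/6\Z$ be the alternating hexagon. Obtain $D$ from $S\Box J_2$ by collapsing $S\Box\{2\}$ to a vertex, and base it at $(0,0)$. The digraph $D$ is finite and contractible, so $\Omega D$ is connected.

Let $m$ be a positive multiple of $6$. We claim that the loop $\gamma(s)=(s,0)$ is an isolated vertex of $\Omega_mD$. A loop $\gamma'$ adjacent to it avoids the collapsed vertex, and has first coordinate $s+\varepsilon(s)$ with $|\varepsilon(s)|\le1$ and $\varepsilon(0)=\varepsilon(m)=0$. The increment $1+\varepsilon(s+1)-\varepsilon(s)$ lies in $[-1,3]$ and is congruent to $-1$, $0$ or $1$ modulo $6$. So $\varepsilon$ is nonincreasing, and hence zero. The first coordinate of $\gamma'$ then changes at every step, so the second is constant, and $\gamma'=\gamma$.

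Thus $\bp_0(\Omega_mD)\to\bp_0(\Omega D)$ fails to be injective for arbitrarily large $m$.
\end{example}

The direct limit in Theorem \ref{B} is also necessary.

\begin{example}\label{nofibre}
Let $G=J_\infty$, based at $0$. Let $X$ be its vertex set with no arrows, and let $f$ be the identity on vertices. Suppose that a based map $p\colon Y\to X$ makes $[Z,Y]\to[Z,X]\to[Z,G]$ exact for every based digraph $Z$. Taking $Z=Y$ shows that $fp$ has a null-homotopy of finite length, so $p$ has bounded image. Taking $Z$ to be two isolated vertices shows that $p$ is surjective. This is a contradiction.
\end{example}

Finally, we explain why the fibre of \cite{LWYZ} had to be replaced. The vertices of the reduced loop-digraph $\overline LG$ are the classes of loops, on lines of any orientation, modulo insertion and deletion of stationary steps. Two classes satisfy $\dr$ when they have representatives on a common line that satisfy $\dr$. If $X$ is a point, the digraph $P_f$ of \cite{LWYZ} is $\overline LG$. The proof below exploits the strict unit for concatenation, as does the vanishing theorem of Li, Wu and Yau \cite{LWY} for the original loop-digraph.

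\begin{proposition}\label{reduced}
We have $\bp_n(\overline LG)=0$ for every based digraph $G$ and every $n\ge1$. Consequently, for the inclusion of the base-point in $W$, the Puppe sequence with $P_f$ in place of $F(f)$ is not exact.
\end{proposition}
\begin{proof}
Concatenation makes $\overline LG$ a monoid whose unit is the base-point and whose multiplication is a digraph map on the Cartesian product. If $Y$ is such a monoid, then so is $\Omega Y$ under pointwise multiplication. By \eqref{loop}, it suffices to show that $\bp_1(Y)=0$. Sliding one of two loops by \eqref{slide} shows that their pointwise product is homotopic to their concatenation.

Let $\alpha\colon J_{2k}\to Y$ be a loop at the unit $1$. For $0\le i\le k$, choose a path $\beta_i$ of length $2k$ from $1$ to $\alpha(2i)$, with $\beta_0$ and $\beta_k$ constant. Put
\[
\lambda_i=\beta_{i-1}\vee\alpha|_{[2i-2,2i]}\vee\beta_i^{-1}\qquad(1\le i\le k).
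\]
Then $[\alpha]=[\lambda_1]\cdots[\lambda_k]=[\lambda]$, where $\lambda$ is the pointwise product $\lambda_1\cdots\lambda_k$, a loop of length $T=4k+2$. Since $\beta_0\cdots\beta_{k-1}=\beta_1\cdots\beta_k$ pointwise, we have $\lambda(s)=\lambda(T-s)$ for all $s$. Thus $(s,\tau)\mapsto\lambda(\min(s,T-s,\tau))$ is a null-homotopy of $\lambda$, and $[\alpha]=1$.

Exactness of $\bp_2(*)\to\bp_2(W)\to\bp_1(\overline LW)$ would now give $\bp_2(W)=0$, contrary to Proposition \ref{lower}.
\end{proof}

\end{document}
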